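\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper, margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\str}{star}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremM}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{probM}[theoremM]{Problem}

\begin{document}

\title[A short proof of the extension theorem for GKM$_4$ graphs]{A short proof of the extension theorem for Hamiltonian and complexity one GKM$_4$ graphs}
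\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goertsches and Solomadin showed that the graph of a GKM$_4$ manifold extends to a torus graph if the action is Hamiltonian or has complexity one. We give a short proof from classical facts on transformation groups and Morse functions. It needs neither axial function groups nor covers of GKM graphs. The acyclicity theorem for orbit spaces is replaced by a lemma on circle actions: passing to the orbit space, relative to the fixed set, reverses the parity of cohomology. Disconnected stabilizers are allowed.
\end{abstract}

\maketitle

\section{Introduction}

Let a torus $T=T^k$ act smoothly and effectively on a closed, connected, orientable manifold $M^{2n}$ with $H^{odd}(M;\Z)=0$ and with a finite, nonempty fixed set. For $q\geq 2$ one calls $M$ a GKM$_q$ manifold if, at each fixed point, any $q$ or fewer of the $n$ isotropy weights are linearly independent. For $q=2$ one speaks of a GKM manifold, after~\cite{GKM}. The fixed points and the invariant $2$-spheres then form a graph $\Gamma$ labelled by the weights. The number $n-k$ is the complexity of the action, and labelled graphs with $k=n$ are called torus graphs. The following question is recorded in~\cite{GS}.

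\begin{probM}[Masuda]
Is the labelling of the graph of a GKM$_4$ manifold always a linear projection of the labelling of a torus graph?
\end{probM}

The purpose of this note is to give a simpler proof of the following partial answer.

\begin{theoremM}[Goertsches--Solomadin~\cite{GS}]\label{thm:main}
Let $\Gamma$ be the graph of a GKM$_4$ manifold. If the action is Hamiltonian, or if it has complexity one, then $\Gamma$ extends to a torus graph. If $\Gamma$ is signed, then so is the extension.
\end{theoremM}

As in~\cite{GS}, we show that a holonomy representation of $\pi_1(\Gamma)$ is trivial. Call a loop in $\Gamma$ \emph{planar} if its labels span a space of dimension at most two, and let $\Pi(\Gamma)$ be the quotient of $\pi_1(\Gamma)$ obtained by killing all planar loops. Nontrivial holonomy along a planar loop would give a linear relation among at most four weights at one vertex. So for a GKM$_4$ graph the holonomy factors through $\Pi(\Gamma)$ (Lemma~\ref{lm:flat}). Theorem~\ref{thm:main} then follows in a few lines from two statements which need only pairwise independence of the weights.

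\begin{theoremM}\label{thm:ham}
If $\Gamma$ is the graph of a Hamiltonian GKM manifold, then $\Pi(\Gamma)$ is trivial.
\end{theoremM}

For GKM$_3$ manifolds this is~\cite[Theorem 3]{GS}. We prove it by the induction used in Newman's diamond lemma~\cite{Ne}.

\begin{theoremM}\label{thm:modp}
If $\Gamma$ is the graph of a GKM manifold and $p$ is a prime, then every homomorphism $\Pi(\Gamma)\to\Z/p$ is trivial.
\end{theoremM}

The main simplification lies here. In~\cite{GS} the corresponding fact is quoted from the acyclicity theorem of Ayzenberg, Masuda and Solomadin~\cite{AM,AMS}. That theorem rests on the Atiyah--Bredon sequence~\cite{Br74,FP}, on the acyclicity of faces of torus manifolds~\cite{MP}, and on the spectral sequence of the orbit filtration. We use none of these. Instead we divide $M$ by three generic circles, one after another, and apply the same elementary lemma each time (Lemma~\ref{lm:parity}).

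The algebraic part also becomes shorter. We write the extension down directly and argue with the holonomy group itself. This removes the calculus of sign and invariant functions, Kuroki's axial function group and rank criterion~\cite{Ku}, and the possibly infinite covering graphs with their deck group actions. The combinatorial criterion~\cite[Theorem 2]{GS} is recovered in Remark~\ref{rem:criterion}. The ideas taken from earlier work are identified in the remarks following the proofs.

\section{Graphs, connections, transport maps}\label{sec:graphs}

This section fixes the notation and defines the holonomy group.

Let $(V,E)$ be a finite connected $n$-valent graph without loop edges. Each edge occurs in $E$ with both orientations $e$ and $\overline e$. We write $i(e)$ and $t(e)$ for the initial and terminal vertex, and $\str v$ for the set of edges starting at $v$. Paths are composed from right to left, like maps. A \emph{connection} is a family of bijections $\nabla_e\colon\str i(e)\to\str t(e)$ with $\nabla_ee=\overline e$ and $\nabla_{\overline e}=\nabla_e^{-1}$.

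\begin{defn}[cf.~\cite{GZ,GS}]\label{def:graph}
Let $\nabla$ be a connection and $\alpha\colon E\to\Z^k$ a map with $\alpha(\overline e)=-\alpha(e)$, whose values span $\Q^k$ and are pairwise linearly independent on each star. Suppose that for any distinct edges $e,e'$ with $i(e)=i(e')$ there are $\eps\in\{\pm1\}$ and $c\in\Z$, necessarily unique, with
\begin{equation}\label{eq:cong}
\alpha(e')=\eps\,\alpha(\nabla_ee')+c\,\alpha(\overline e).
\end{equation}
Then $\Gamma=(V,E,\nabla,\pm\alpha)$ is an \emph{(unsigned) GKM graph}. If $\eps=1$ throughout, then $(V,E,\nabla,\alpha)$ is a \emph{signed GKM graph}. The graph is \emph{GKM$_q$} if any $q$ or fewer labels at a vertex are linearly independent, and it is a \emph{torus graph} if $k=n$.

An \emph{extension} of $\Gamma$ is a GKM graph with the same $(V,E,\nabla)$ whose labels are mapped to those of $\Gamma$ by an epimorphism of lattices.
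\end{defn}

For an unsigned graph we fix one representative $\alpha$ once and for all. The signed and unsigned cases are then treated by the same formulas.

For a GKM manifold $M$ put $M_j=\{x\in M\mid \dim Tx\leq j\}$. It is standard that $M_1$ is a union of invariant $2$-spheres, and that $M_1/T$, labelled by the weights, admits a connection making it a GKM graph~\cite{GZ,GW}. An invariant almost complex structure makes this graph signed.

\begin{defn}
Let $L_v$ be the free abelian group on $\str v$, and let $a_v\colon L_v\to\Z^k$ be the linear extension of $\alpha$. Elements of $\ker a_v$ are called \emph{relations}. The \emph{transport} along an edge $e$ is the homomorphism $\psi_e\colon L_{i(e)}\to L_{t(e)}$ given by
\begin{equation}\label{eq:psi}
\psi_e(e)=-\overline e,\qquad \psi_e(e')=\eps\,\nabla_ee'+c\,\overline e\quad (e'\neq e),
\end{equation}
with $\eps$ and $c$ as in~\eqref{eq:cong}. For an edge path $\gamma$ we denote by $\psi_\gamma$ and $\nabla_\gamma$ the composites along $\gamma$.
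\end{defn}

By construction,
\begin{equation}\label{eq:apsi}
a_{t(e)}\circ\psi_e=a_{i(e)}.
\end{equation}
In a GKM$_q$ graph, a relation involving at most $q$ edges is zero. For example, $\psi_{\overline e}\psi_e(e')-e'$ is a relation involving only $e$ and $e'$, so $\psi_{\overline e}=\psi_e^{-1}$. Hence all the maps $a_v$ have the same image, which has rank $k$. Moreover, for a base vertex $u$, the assignment $\gamma\mapsto\psi_\gamma$ is a homomorphism $\pi_1(\Gamma,u)\to\GL(L_u)$. Its image $G$ is the \emph{holonomy group} of $\Gamma$.

\section{Planar loops and orbit spaces}\label{sec:planar}

This section contains the topological part of the argument, namely the proofs of Theorems~\ref{thm:ham} and~\ref{thm:modp}.

\subsection{Definitions and classical facts}

\begin{defn}
For a subspace $P\subset\Q^k$, let $\Gamma_P$ be the subgraph of $\Gamma$ formed by all vertices and by the edges with label in $P$. A closed edge path is \emph{planar} if it lies in some $\Gamma_P$ with $\dim P\leq2$. Let $\widehat\Gamma$ be obtained from $\Gamma$ by attaching a disc along every planar loop, and put $\Pi(\Gamma)=\pi_1(\widehat\Gamma,u)$.
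\end{defn}

By~\eqref{eq:cong}, the connection along an edge of $\Gamma_P$ takes edges of $\Gamma_P$ to edges of $\Gamma_P$. If $\Gamma$ is the graph of $M$, we write $M^P$ for the fixed set of the subtorus whose Lie algebra is the annihilator of $P$. Thus $\Gamma_P=(M^P\cap M_1)/T$.

\begin{rem}\label{rem:faces}
A \emph{$2$-face} is a connected $2$-valent subgraph invariant under the connection. In a GKM$_3$ graph, each component of $\Gamma_P$ with $\dim P\leq2$ is a vertex, an edge or a $2$-face, and by~\eqref{eq:cong} every $2$-face arises in this way. In that case $\Pi(\Gamma)$ is the quotient of $\pi_1(\Gamma)$ by the conjugated $2$-faces of~\cite{GS}.
\end{rem}

Apart from basic algebraic topology, we use the following four facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:morse} Consider a Hamiltonian torus action with finite fixed set on a closed connected symplectic manifold. Let $f$ be the component of the momentum map along a vector generating a dense subgroup. Then $f$ is a Morse function whose critical points are the fixed points, and its Hessians are orthogonal sums of definite forms on the weight spaces. In particular all indices are even, so $f$ has exactly one local minimum~\cite[\S2]{At}.
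\item\label{F:cw} A closed smooth manifold with a smooth action of a torus $S$ is a finite $S$-CW complex~\cite{Il}.
\item\label{F:pi} If such a manifold $M$ is connected, then $\pi_1(M)\to\pi_1(M/S)$ is onto~\cite[II.6.3]{Br}.
\item\label{F:smith} (Smith's inequality.) If a group $Z$ of prime order $p$ acts on a compact pair $(X,Y)$, then $\dim H^*(X^Z,Y^Z;\F_p)\leq\dim H^*(X,Y;\F_p)$ in \v Cech cohomology~\cite[III.7.9]{Br}. For the pairs below, \v Cech and singular cohomology agree.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:ham}}

Take $f\colon M\to\mathbb R$ as in~\ref{F:morse}, and call an edge $e$ \emph{descending} if $f(t(e))<f(i(e))$. On each invariant sphere the two poles are the only critical points of $f$, so exactly one of $e$ and $\overline e$ is descending.

A component of $\Gamma_P$ corresponds to a subset of one component $N$ of $M^P$, and $N$ is a closed invariant symplectic submanifold. The index of $f|_N$ at a vertex is twice the number of descending edges of $\Gamma_P$ starting there. Applying~\ref{F:morse} to $N$, we obtain:
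\begin{itemize}
\item[$(*)$] Each component of $\Gamma_P$ has only one vertex at which no descending edge of $\Gamma_P$ starts.
\end{itemize}

Write $\gamma\sim\gamma'$ if two edge paths have the same endpoints and are homotopic in $\widehat\Gamma$ relative to them. We claim that any two maximal descending paths $\sigma,\sigma'$ starting at a vertex $v$ satisfy $\sigma\sim\sigma'$. We use induction on $f(v)$. If no descending edge starts at $v$, both paths are constant. Otherwise let $e,e'$ be their first edges, and let $P$ be the span of $\alpha(e)$ and $\alpha(e')$. Prolong $e$ and $e'$ by descending edges of $\Gamma_P$ for as long as possible. By $(*)$ the resulting paths $\gamma,\gamma'$ end at the same vertex $w$. Together they form a planar loop, so $\gamma\sim\gamma'$. Let $\eta$ be a maximal descending path from $w$. The induction hypothesis at $t(e)$ and at $t(e')$ gives
\[
\sigma\sim\eta\gamma\sim\eta\gamma'\sim\sigma',
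\]
which proves the claim.

Now choose a maximal descending path $\sigma_v$ from each vertex $v$. By the claim, $\sigma_{t(e)}e\sim\sigma_{i(e)}$ holds for descending edges $e$, and hence also for their reverses. So any loop $\gamma$ at $u$ satisfies $\sigma_u\gamma\sim\sigma_u$, and is therefore trivial in $\Pi(\Gamma)$.\qed

\begin{rem}
The use of a unique extremum on each $2$-face is taken from~\cite[\S3.2]{GS}, where loops are simplified by a double induction on height and multiplicity. The induction above is the usual proof of Newman's lemma~\cite{Ne}.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:modp}}

In this subsection cohomology has coefficients in $\F_p$. We say that a pair $(X,Y)$ has \emph{parity $m$} if $H^i(X,Y)=0$ for all $i\not\equiv m\pmod 2$.

\begin{lm}\label{lm:parity}
Let $C$ be a circle, $X$ a finite $C$-CW complex, and $Y\subset X^C$ a subcomplex. If $(X,Y)$ has parity $m$, then $(X/C,X^C)$ has parity $m+1$.
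\end{lm}

\begin{proof}
Let $X_r$ be the fixed set of the subgroup of order $p^r$ in $C$. Then $X=X_0\supset X_1\supset\cdots$, and $X_r=X^C$ for large $r$. The cells $S^1\times D^l$ outside $X_1$ contribute zero to the Euler characteristic. Hence~\ref{F:smith} gives
\[
\dim H^*(X_1,Y)\leq\dim H^*(X,Y)=(-1)^m\chi(X,Y)=(-1)^m\chi(X_1,Y).
\]
This forces $(X_1,Y)$ to have parity $m$ as well. The Serre spectral sequences of the two Borel constructions therefore degenerate. So $H_C^*(X,Y)$ and $H_C^*(X_1,Y)$ are free modules over the polynomial ring $H^*(BC)$, concentrated in degrees congruent to $m$ modulo $2$.

Outside $X_1$ the stabilizers are finite of order prime to $p$. Thus $H_C^*(X,X_1)\cong H^*(X/C,X_1/C)$. This module is finite-dimensional over $\F_p$, hence torsion over $H^*(BC)$. In the exact sequence
\[
H_C^{*-1}(X_1,Y)\longrightarrow H_C^*(X,X_1)\longrightarrow H_C^*(X,Y)
\]
the second arrow goes from a torsion module to a free one, so it vanishes. The first arrow is then onto, and $(X/C,X_1/C)$ has parity $m+1$.

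The pair $(X_1,Y)$, with the action of the circle $C/(\Z/p)$, again satisfies the hypothesis of the lemma. Repeating the argument, we see that $(X_r/C,X_{r+1}/C)$ has parity $m+1$ for every $r$. The exact sequences of triples now give the claim.
\end{proof}

\begin{cor}\label{cor:Q2}
If $M$ is a GKM manifold with $k\geq3$, then $H^1(M_2/T)=0$.
\end{cor}

\begin{proof}
Choose subtori $1=S_0\subset S_1\subset S_2\subset S_3$ of $T$ with $\dim S_j=j$ and
\begin{equation}\label{eq:generic}
\dim S_jx=\min\{j,\dim Tx\}\qquad\text{for all }x\in M.
\end{equation}
This is possible because there are only finitely many isotropy algebras $\mathfrak t_x$: at each step, add to $\mathfrak s_j$ a rational vector outside all those subspaces $\mathfrak s_j+\mathfrak t_x$ which are proper.

We claim that $(M/S_j,M_{j-1}/S_j)$ has parity $j$ for $0\leq j\leq3$, where $M_{-1}=\varnothing$. By Poincar\'e duality $H_{odd}(M;\Z)=0$, so $H^*(M;\Z)$ is torsion-free and $H^{odd}(M;\F_p)=0$. This is the case $j=0$.

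For the step from $j$ to $j+1$, let $C=S_{j+1}/S_j$. By~\eqref{eq:generic}, $M_{j-1}$ is the union of the $S_{j+1}$-orbits of dimension less than $j$. So~\ref{F:cw}, applied to $S_{j+1}$, makes $(M/S_j,M_{j-1}/S_j)$ a finite $C$-CW pair. A point $S_jx$ is fixed by $C$ if and only if $S_{j+1}x=S_jx$, which by~\eqref{eq:generic} means that $x\in M_j$. The fixed set is therefore $M_j/S_j=M_j/S_{j+1}$, and Lemma~\ref{lm:parity} completes the step.

For $j=3$ we have $M_2/S_3=M_2/T$, and we obtain an exact sequence
\[
H^1(M/S_3)\longrightarrow H^1(M_2/T)\longrightarrow H^2(M/S_3,M_2/S_3)=0.
\]
By~\ref{F:pi} the group on the left injects into $H^1(M)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modp}]
If $k\leq2$, every loop is planar. So let $k\geq3$. A homomorphism $\Pi(\Gamma)\to\Z/p$ is the same as a class $z\in H^1(\Gamma)$ which vanishes on $\Gamma_P$ for every plane $P$.

The complex $M_2/T$ is the union of $\Gamma=M_1/T$ and of the subcomplexes $M^P/T$ for finitely many planes $P$. Two of these subcomplexes meet only inside $\Gamma$, since a point fixed by two different subtori of codimension two lies in $M_1$. By excision, restriction gives an isomorphism
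\[
H^2(M_2/T,\Gamma)\cong\bigoplus_P H^2(M^P/T,\Gamma_P).
\]
The components of the coboundary $\delta z$ are the classes $\delta(z|_{\Gamma_P})=0$. Hence $z$ is the restriction of a class in $H^1(M_2/T)$, and $z=0$ by Corollary~\ref{cor:Q2}.
\end{proof}

\begin{rem}
The descent through the $p$-subgroups of a circle by Smith theory is borrowed from Masuda and Panov~\cite[Lemma 2.2]{MP}, who apply it to fixed sets. The comparison of a torsion module with a free one is the classical localization argument.

Corollary~\ref{cor:Q2} takes the place of~\cite[Proposition 3.11]{AMS}. That proposition is stated with integer coefficients when all stabilizers are connected, and with rational coefficients otherwise. Below we need coefficients in $\F_2$ in order to exclude a sign. The proof above provides them with no assumption on the stabilizers.
\end{rem}

\section{Extensions of realizable GKM$_4$ graphs}\label{sec:ext}

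In this section we relate the holonomy group $G$ to extensions and to $\Pi(\Gamma)$, and deduce Theorem~\ref{thm:main}. We write $K=\ker a_u$ for the lattice of relations at the base vertex. It has rank $n-k$.

\subsection{Holonomy and extensions}

\begin{lm}\label{lm:ext}
A GKM graph with trivial holonomy group extends to a torus graph. If the graph is signed, then so is the extension.
\end{lm}

\begin{proof}
The image of $a_u$ is free, so there is a retraction $r\colon L_u\to K$. For a vertex $v$, choose a path $\gamma$ from $v$ to $u$ and put
\[
b_v=(a_u,r)\circ\psi_\gamma\colon L_v\longrightarrow\Z^k\oplus K\cong\Z^n.
\]
This map is injective. It does not depend on $\gamma$, because $G$ is trivial. In particular $b_{i(e)}=b_{t(e)}\circ\psi_e$ for every edge $e$.

Define $\beta(e)=b_{i(e)}(e)$. The $n$ values of $\beta$ at any vertex are linearly independent. Applying $b_{t(e)}$ to~\eqref{eq:psi} shows that $\beta(e)=-\beta(\overline e)$ and that $\beta$ satisfies~\eqref{eq:cong} with the same $\eps$ and $c$ as $\alpha$. So $\beta$ defines a torus graph, which is signed if $\Gamma$ is. By~\eqref{eq:apsi}, the projection onto $\Z^k$ maps $\beta$ to $\alpha$.
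\end{proof}

\begin{lm}\label{lm:flat}
In a GKM$_4$ graph, $\psi_\gamma=\Id$ for every planar loop $\gamma$. Hence $G$ is a quotient of $\Pi(\Gamma)$.
\end{lm}

\begin{proof}
Let $\gamma$ be a loop at $v$ in $\Gamma_P$, where $\dim P\leq2$. For a vertex $w$ let $D_w$ be the set of edges of $\Gamma_P$ starting at $w$. It has at most two elements. By~\eqref{eq:psi}, transport along an edge of $\Gamma_P$ respects the sublattices $\Z D_w$. Modulo these, it acts on each generator as the connection does, up to sign. Therefore, for every $e\in\str v$,
\begin{equation}\label{eq:four}
\psi_\gamma(e)-e\ \in\ \pm\nabla_\gamma e-e+\Z D_v.
\end{equation}
The left side is a relation by~\eqref{eq:apsi}. It involves at most four edges, so it is zero.
\end{proof}

\begin{rem}\label{rem:criterion}
Suppose that $\Gamma$ is only GKM$_3$, that $\gamma$ runs around a $2$-face, and that $\nabla_\gamma$ fixes the edges transversal to this face. Then~\eqref{eq:four} involves at most three edges, and again $\psi_\gamma=\Id$. If the conjugates of such loops generate $\pi_1(\Gamma)$, then $G$ is trivial, and $\Gamma$ extends to a torus graph by Lemma~\ref{lm:ext}. This proves~\cite[Theorem 2]{GS}.
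\end{rem}

\begin{rem}
Constructing extensions by transport along paths is an idea found in~\cite{Ku} and~\cite[\S4]{GW}. Our holonomy is dual to the A-monodromy representation of~\cite{GS}. The effect of $4$-independence on transversal edges was observed in~\cite[Lemma 5.12]{AMS}. For real labels and acyclically oriented graphs, McDaniel~\cite{Mc} proved an earlier lifting criterion in terms of $2$-faces, using reduction and blow-ups.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lm:ext} it suffices to show that $G$ is trivial, and by Lemma~\ref{lm:flat} this group is a quotient of $\Pi(\Gamma)$. In the Hamiltonian case, Theorem~\ref{thm:ham} finishes the proof.

In complexity one we have $K\cong\Z$. By~\eqref{eq:apsi}, every $g\in G$ satisfies $(g-1)L_u\subset K$. In particular $G$ preserves $K$ and acts on it by signs. By Theorem~\ref{thm:modp}, $G$ has no quotient of order two, so it fixes $K$ pointwise. It follows that $(g-1)(h-1)=0$ for all $g,h\in G$, that is,
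\[
gh-1=(g-1)+(h-1).
\]
Thus $g\mapsto g-1$ embeds $G$ in the additive group $\End(L_u)$, and $G$ is free abelian. Having no quotient of order two, it is trivial.\qed

\begin{rem}
The last paragraph is the counterpart of the computation with deck transformations in~\cite[\S5]{GS}. It uses only the prime $2$.

Using all primes, one also obtains the extension in complexity two, a result of Solomadin~\cite[Theorem 3]{So}. Indeed, $G$ is finitely generated and has no quotient of prime order, so it is perfect. Its image in $\GL(K)\cong\GL_2(\Z)$ then lies in the commutator subgroup of $\SL_2(\Z)$, which is a free group. This image is both free and perfect, hence trivial. So $G$ fixes $K$ pointwise, and the proof ends as above. The argument does not settle Masuda's problem in higher complexity.
\end{rem}

\end{document}
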